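\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\Id}{\mathcal I}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf A short proof of the spectral data characterization\\ for the Sturm-Liouville operator on the star-shaped graph}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
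\end{center}

\vspace{0.5cm}

{\bf Abstract.} We give a short proof of Bondarenko's theorems on the solvability of the inverse spectral problem for the matrix Sturm-Liouville operator with a general self-adjoint condition at one endpoint, and for the Sturm-Liouville operator on the star-shaped graph. The Gelfand-Levitan equation turns the given data into an orthonormal basis of solutions, and the boundary condition is read off from their values at the endpoint. The same argument replaces the diagonality condition of the graph case by an explicit linear condition on the weight matrices.

\vspace{1cm}

\section{Introduction}

The purpose of this paper is to simplify the proof of the spectral data characterization obtained by Bondarenko \cite{B20} for the star-shaped graph and for its matrix generalization. For background on differential operators on graphs we refer to \cite{BK13}, and for inverse problems on an interval to \cite{Mar77, FY01}.

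Let $L = L(Q, T, H)$ be the boundary value problem
\begin{gather} \label{eqv}
\ell Y := -Y'' + Q(x) Y = \la Y, \quad x \in (0, \pi), \\ \label{bc}
Y(0) = 0, \quad V(Y) := T(Y'(\pi) - H Y(\pi)) - T^{\perp} Y(\pi) = 0.
\end{gather}
Here $Q$ is a Hermitian $m \times m$ matrix function with entries in $L_2(0,\pi)$, $T$ is an orthogonal projector in $\mathbb C^m$, $T^{\perp} = I - T$, and $H = THT$ is Hermitian. The {\it graph case} is the one in which $Q = \diag\{q_k\}_{k=1}^m$, all the entries of $T$ equal $\frac1m$, and $H = hT$. Then \eqref{eqv} is a system of scalar equations on the $m$ edges of a star, and $V(Y) = 0$ is the matching condition at its center:
$$
y_1(\pi) = \dots = y_m(\pi), \qquad \sum_{k=1}^m (y_k'(\pi) - h y_k(\pi)) = 0.
$$

The problem $L$ is self-adjoint, bounded below and has a discrete spectrum. Its eigenvalues, repeated according to multiplicity, are denoted by $\la_{nk}$, $n \ge 1$, $k = \overline{1,m}$, and are nondecreasing in the lexicographic order of the indices. Let $\Phi(x,\la)$ be the matrix solution of \eqref{eqv} with $\Phi(0,\la) = I$ and $V(\Phi) = 0$. The {\it Weyl matrix} and the {\it weight matrices} are
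$$
M(\la) := \Phi'(0,\la), \qquad \al_{nk} := -\Res_{\la = \la_{nk}} M(\la),
$$
and $\mathcal S = \{\la_{nk}, \al_{nk}\}$ is the {\it spectral data} of $L$.

\begin{ip} \label{ip}
Recover $Q$, $T$ and $H$ (in the graph case, $\{q_k\}$ and $h$) from $\mathcal S$.
\end{ip}

For the Dirichlet conditions at both ends, the spectral data were characterized by Chelkak and Korotyaev \cite{CK09} and by Mykytyuk and Trush \cite{MT10}. For general self-adjoint conditions, uniqueness theorems were proved in \cite{CM13, Xu19}. Necessary conditions for Inverse Problem~\ref{ip} and a reconstruction algorithm were found in \cite{B-sp, B-as, B-alg}. The sufficiency of these conditions is the main result of \cite{B20} (Theorems~3.3 and~3.4 there). It was extended to singular potentials in \cite{B-sing}, and later work \cite{B25, CB26, Kuz26} deals with uniform stability.

The existence proofs in \cite{B20, B-sing} use the method of spectral mappings. In \cite{B20}, the problem is reduced to a linear ``main equation'' in a Banach space built on groups of eigenvalues. The solvability of this equation is derived from block estimates and contour integration, and further estimates give the regularity of its solution. The condition $V(\Phi) = 0$ is then checked by manipulating series, and the symmetry of $Q$ and $H$ is deduced from a uniqueness theorem for the adjoint problem.

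Our proof needs none of these steps. It runs as follows.
\begin{enumerate}
\item The data define a Riesz basis of vector sines, which is the image of an orthonormal basis under an operator $E$. One has $EE^* = \Id + F$, where $F$ has a kernel $\vv(x+t) - \vv(x-t)$ with $\vv \in W_2^1$.
\item The Gelfand-Levitan equation yields a Hermitian potential $Q$ whose transformation operator $U$ satisfies $U E E^* U^* = \Id$. So $U$ maps the sines to an orthonormal basis of solutions of \eqref{eqv}.
\item By orthogonality, the boundary values of these solutions at $\pi$ span an isotropic subspace of $\mathbb C^{2m}$. This subspace is the required boundary condition.
\end{enumerate}

The scheme goes back to Gelfand and Levitan \cite{GL51} and Marchenko \cite{Mar77}. The closest earlier argument is that of Hryniv and Mykytyuk \cite[Sections~3--5]{HM03} for scalar operators. From it we take the positivity and factorization of $\Id + F$, the smoothing of $\vv$, and the use of orthogonality together with the Lagrange identity. A related matrix approach, based on Krein's equation, is used in \cite{MT10}, and the matrix Gelfand-Levitan equation was applied to isospectral problems in \cite{JL98, Ch99}. The Riesz basis property of vector sines is known from \cite{B-sp, B-dir}, and we describe the weight matrices by norming vectors as in \cite{B25}. What we add is the treatment of the two interlacing series of eigenvalues and of the general boundary condition within this scheme, the solution of the main equation by means of transformation operators, and the linear criterion for diagonality. We prove all the lemmas that we use. The necessity part and the local stability theorems of \cite{B20} are not discussed.

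Section~2 collects notation and elementary facts, and Section~3 states the theorems. Steps 1, 2 and 3 are carried out in Sections~4, 5 and~6, which together prove the general theorem. Section~7 is devoted to the graph case.

\section{Preliminaries}

This section contains two classical lemmas on the direct problem and the definition of the main equation. We use the following {\bf notations}.

\begin{itemize}
\item $\dagger$ is the conjugate transpose. In $\mathcal H := L_2((0,\pi);\mathbb C^m)$, the scalar product is $(Y,Z) = \int_0^\pi Y^\dagger Z\,dx$, the identity is $\Id$, and $*$ denotes the adjoint. Operators act on matrix functions column by column. An integral operator and its kernel are denoted by the same letter.
\item $\la = \rho^2$, $\tau := \operatorname{Im}\rho$, and $s(x,\la) := \rho^{-1}\sin\rho x$. For $\la > 0$ we take $\rho > 0$.
\item $p := \rank T$, and $\nu$ runs over $\{\frac12, 1, \frac32, \dots\}$. We write $j = (n,k)$ and put
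$$
J_{n-1/2} := \{(n,k) \colon k \le p\}, \quad J_n := \{(n,k) \colon k > p\}, \quad P_{n-1/2} := T, \quad P_n := T^\perp.
$$
Thus $J_\nu$ has $\rank P_\nu$ elements. In a formula containing both $j$ and $\nu$, it is understood that $j = (n,k) \in J_\nu$.
\item $\al(\la) := \al_j$ if $\la = \la_j$, and $\al(\la) := 0$ if there is no such $j$. Also, $\al'_j := \al_j$ if $j$ is the first index at which the value $\la_j$ occurs, and $\al'_j := 0$ otherwise.
\item $\varkappa_\nu$ and $\varkappa_j$ stand for various square summable sequences of numbers or matrices.
\end{itemize}

Let $S(x,\la)$ be the matrix solution of \eqref{eqv} with $S(0,\la) = 0$, $S'(0,\la) = I$. Iterating the equation
\begin{equation} \label{volt}
S(x,\la) = s(x,\la) I + \int_0^x s(x-t,\la) Q(t) S(t,\la)\,dt
\end{equation}
gives the usual estimates, uniform in $x \in [0,\pi]$ as $|\rho| \to \iy$:
\begin{equation} \label{asS}
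S(x,\la) = s(x,\la) I + O(\rho^{-2} e^{|\tau|x}), \qquad S'(x,\la) = \cos\rho x\, I + O(\rho^{-1} e^{|\tau|x}).
\end{equation}
We shall also use the Lagrange identity
\begin{equation} \label{lagr}
\int_0^\pi \bigl((\ell Y)^\dagger Z - Y^\dagger \ell Z\bigr)\,dx = \bigl[Y^\dagger Z' - Y'^{\dagger} Z\bigr]_0^\pi .
\end{equation}
The term at $\pi$ vanishes if $V(Y) = 0$ and $V(Z) = 0$.

\begin{lem} \label{lem:weights}
Let $\{Y_j\}$ be an orthonormal basis of eigenfunctions of $L$, $\ell Y_j = \la_j Y_j$, and let $v_j := Y_j'(0)$. Then
\begin{equation} \label{alv}
\al(\la) = \sum_{j \colon \la_j = \la} v_j v_j^\dagger .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{lagr},
$$
\int_0^\pi Y_j^\dagger(x) \Phi(x,\la)\,dx = \frac{v_j^\dagger}{\la_j - \la}, \qquad
M(\la) - M^\dagger(i) = (\la + i)\int_0^\pi \Phi^\dagger(x,i)\Phi(x,\la)\,dx.
$$
Hence Parseval's identity gives $\sum_j \|v_j\|^2 (\la_j^2+1)^{-1} < \iy$ and
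$$
M(\la) = M^\dagger(i) + (\la+i)\sum_j \frac{v_j v_j^\dagger}{(\la_j + i)(\la_j - \la)}.
$$
It remains to take residues.
\end{proof}

Denote by $\mathfrak G$ the set of operators $\Id + K$ in $\mathcal H$ such that $K(x,t) = 0$ for $t > x$ and the map $x \mapsto K(x,\cdot)$ is continuous from $[0,\pi]$ to $L_2$. Such a $K$ is a Hilbert-Schmidt Volterra operator, and the Neumann series shows that $\mathfrak G$ is a group.

\begin{lem} \label{lem:transf}
For each potential $Q$ there is $U \in \mathfrak G$ such that $S(\cdot,\la) = U(s(\cdot,\la) I)$ for all $\la$.
\end{lem}

\begin{proof}
The function $\rho S(x,\rho^2) - \sin\rho x\, I$ is odd and entire in $\rho$. By \eqref{asS}, its norm is at most $C e^{|\tau|x}/(1+|\rho|)$. By the Paley-Wiener theorem, it equals $\int_0^x K(x,t)\sin\rho t\,dt$ with $K(x,\cdot) \in L_2$. Continuity in $x$ follows from Plancherel's identity and dominated convergence.
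\end{proof}

The formulation of the theorem for graphs involves the main equation of \cite{B-alg, B20}, which is not needed before Section~7. Take a model problem $\tilde L = L(\tilde Q, T, \tilde H)$ and mark the objects related to it with a tilde. Given data $\mathcal S$, let $G$ be the set of all the numbers $\la_j$ and $\tilde\la_j$, and let $\sigma := \al - \tilde\al$. For all sufficiently large $\nu$ put $G_\nu := \{\rho^2 \in G \colon |\rho - \nu| < \frac14\}$, and collect the remaining points in $G_0$. In our setting $G_0$ is finite, by \eqref{asla} and Lemma~\ref{lem:model} below. Let $B$ be the space of functions $f \colon G \to \mathbb C^{m\times m}$ such that, for some $C = C(f)$,
\begin{equation} \label{defB}
\|f(\rho^2)\| \le \frac{C}{\nu}, \qquad \|f(\rho^2) - f(\theta^2)\| \le \frac{C|\rho - \theta|}{\nu}, \qquad \rho^2, \theta^2 \in G_\nu, \quad \nu \ne 0.
\end{equation}
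For fixed $x \in [0,\pi]$, the {\it main equation} for $f \in B$ is
\begin{equation} \label{main}
\tilde S(x,\mu) = f(\mu) + \sum_\nu \sum_{\la \in G_\nu} f(\la)\sigma(\la)\int_0^x \tilde S^\dagger(t,\la)\tilde S(t,\mu)\,dt, \quad \mu \in G,
\end{equation}
where the outer sum includes $G_0$. Up to the labeling of the groups, these are the space (2.11) and the equation (2.12) of \cite{B20}.

\section{Spectral Data Characterization}

We now state the results. Let $SD$ be the class of collections $\{\la_j, \al_j\}$ with the following properties: the $\la_j$ are real and nondecreasing, $\al_j = \al_j^\dagger \ge 0$, equal values $\la_j$ carry equal matrices $\al_j$, and $\rank\al_j$ is the number of occurrences of $\la_j$.

\begin{thm}[General case] \label{thm:gen}
Let $T$ be an orthogonal projector in $\mathbb C^m$, and let $\mathcal S = \{\la_j,\al_j\} \in SD$ satisfy two conditions.
\begin{enumerate}
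\item \textsc{(Asymptotics)} For some real numbers $z_k$ and some matrices $A^{(k)}$, $k = \overline{1,m}$,
\begin{gather} \label{asla}
\rho_j := \sqrt{\la_j} = \nu + \frac{z_k}{\pi\nu} + \frac{\varkappa_j}{\nu}, \qquad j = (n,k) \in J_\nu, \\ \label{asal}
\sum_{j \in J_\nu} \al'_j = \frac{2\nu^2}{\pi}\Bigl(P_\nu + \frac{\varkappa_\nu}{\nu}\Bigr), \qquad
\sum_{(n,l) \in J_\nu \colon z_l = z_k} \al'_{nl} = \frac{2\nu^2}{\pi}\bigl(A^{(k)} + \varkappa_\nu\bigr), \quad (n,k) \in J_\nu.
\end{gather}
\item \textsc{(Completeness)} The functions $s(x,\la_j) v$, where $v \in \Ran\al_j$, span a dense subspace of $\mathcal H$.
\end{enumerate}
Then $\mathcal S$ is the spectral data of exactly one problem of the form \eqref{eqv}--\eqref{bc}, and the projector of this problem is $T$.
\end{thm}

Formulas \eqref{asla} and \eqref{asal} are (2.4) and (2.5) of \cite{B20}, since replacing $\nu$ by $n$ in the lower order terms, or in the factor before $A^{(k)}$, affects only the remainders. So Theorem~\ref{thm:gen} contains \cite[Theorem~3.3]{B20}. We do not need the algebraic conditions imposed there on $A^{(k)}$, and we allow $T = 0$ and $T = I$.

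With data satisfying \eqref{asla} and \eqref{asal} we associate the matrix function
\begin{equation} \label{defphi}
\vv(t) := \sum_\nu \vv_\nu(t), \qquad
\vv_\nu(t) := \sum_{j \in J_\nu} \al'_j\,\frac{1 - \cos\rho_j t}{2\la_j} - \frac{1}{\pi} P_\nu (1 - \cos\nu t), \quad |t| < 2\pi.
\end{equation}
If $\la_j = 0$, the fraction is read as $t^2/4$. Convergence is proved in Lemma~\ref{lem:phi}.

\begin{thm}[Graph case] \label{thm:graph}
Let $m \ge 2$, let all the entries of $T$ equal $\frac1m$, and let $\mathcal S$ satisfy the assumptions of Theorem~\ref{thm:gen}. Suppose that $z_2, \dots, z_m$ are the roots of $\frac{d}{dz}\prod_{k=1}^m (z - \om_k)$, where the $\om_k$ are real. Put
$$
\tilde h := \frac1m\sum_{k=1}^m \om_k - z_1, \qquad \tilde L := L\bigl(\tfrac2\pi \diag\{\om_k\}, T, \tilde h T\bigr).
$$
Then the main equation \eqref{main} has a unique solution $f = \psi(x) \in B$ for every $x \in [0,\pi]$, and the following statements are equivalent.
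\begin{itemize}
\item[(a)] \textsc{(Diagonality)} For every $x$, all the values of $\psi(x)$ are diagonal matrices.
\item[(b)] The matrix function $\vv$ is diagonal.
\item[(c)] $\mathcal S$ is the spectral data of a problem on the star-shaped graph.
\end{itemize}
If they hold, the real potentials $q_k \in L_2(0,\pi)$ are unique and $h = \tilde h$.
\end{thm}

This theorem contains \cite[Theorem~3.4]{B20}. Unlike (a), condition (b) can be checked without solving an equation.

\section{Estimates}

Throughout Sections 4--7, $\mathcal S$ satisfies the assumptions of Theorem~\ref{thm:gen}. In this section we draw two consequences from them.

Since $\rank\al_j$ equals the multiplicity of $\la_j$, we can choose vectors $v_j$ satisfying \eqref{alv}. The vectors attached to a value $\la$ form a basis of $\Ran\al(\la)$. By \eqref{asla}, equal values $\la_j$ with large indices belong to the same set $J_\nu$. Hence
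\begin{equation} \label{sumv}
\sum_{j \in J_\nu} v_j v_j^\dagger = \sum_{j \in J_\nu} \al'_j \quad \text{for large } \nu.
\end{equation}

\begin{lem} \label{lem:basis}
There are orthonormal bases $\{w_j\}_{j \in J_\nu}$ of the spaces $\Ran P_\nu$ such that
\begin{equation} \label{asv}
v_j = \sqrt{2/\pi}\,\nu\,(w_j + o(1)), \quad \nu \to \iy.
\end{equation}
The functions $e_j^0(x) := \sqrt{2/\pi}\, w_j \sin\nu x$ form an orthonormal basis of $\mathcal H$, and the rule
$$
E e_j^0 := e_j, \qquad e_j(x) := s(x,\la_j) v_j,
$$
defines a bounded and boundedly invertible operator $E$ in $\mathcal H$.
\end{lem}

\begin{proof}
Let $X_\nu$ be the matrix with the columns $u_j := \sqrt{\pi/2}\,v_j/\nu$, $j \in J_\nu$. By \eqref{asal} and \eqref{sumv}, $X_\nu X_\nu^\dagger - P_\nu \to 0$. Therefore $(I - P_\nu)X_\nu \to 0$. Moreover, $P_\nu X_\nu$ maps $\mathbb C^{\rank P_\nu}$ to the space $\Ran P_\nu$ of the same dimension, and its singular values tend to $1$. Taking for $w_j$ the columns of the unitary factor in its polar decomposition, we get \eqref{asv}.

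Each of the systems $\{\sqrt{2/\pi}\sin(n-\frac12)x\}$ and $\{\sqrt{2/\pi}\sin nx\}$ is an orthonormal basis of $L_2(0,\pi)$, and $\mathbb C^m = \Ran T \oplus \Ran T^\perp$. So $\{e_j^0\}$ is an orthonormal basis of $\mathcal H$. By \eqref{asla},
$$
e_j(x) - e_j^0(x) = \sqrt{2/\pi}\,(u_j - w_j)\sin\nu x + O(\nu^{-1}).
$$
For each fixed $k$, the first terms on the right are mutually orthogonal and tend to zero, so they define a compact operator. The remainders define a Hilbert-Schmidt operator. Thus $E - \Id$ is compact. The range of $E$ is dense by \textsc{Completeness}, so $E$ is invertible by the Fredholm alternative.
\end{proof}

\begin{lem} \label{lem:phi}
The series \eqref{defphi} converges in $L_2(-2\pi,2\pi)$ to an even Hermitian function $\vv \in W_2^1(-2\pi,2\pi)$ with $\vv(0) = 0$. Moreover,
\begin{equation} \label{defF}
EE^* = \Id + F, \qquad F(x,t) := \vv(x+t) - \vv(x-t).
\end{equation}
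\end{lem}

\begin{proof}
Each $\vv_\nu$ is smooth, even and Hermitian, and $\vv_\nu(0) = 0$. For large $\nu$, put $b_j := \al'_j/(2\la_j)$ and $\de_j := \rho_j - \nu$. Since $\al_j' \ge 0$, formulas \eqref{asla} and \eqref{asal} give $b_j = O(1)$, $\de_j = O(\nu^{-1})$ and
$$
\sum_{j \in J_\nu} b_j = \frac{P_\nu}{\pi} + \frac{\varkappa_\nu}{\nu}, \qquad
\sum_{j \in J_\nu} \de_j b_j = \frac{\Theta_\nu + \varkappa_\nu}{\nu}, \qquad
\sum_{j \in J_\nu} \de_j^2 b_j = \frac{\varkappa_\nu}{\nu}.
$$
Here $\Theta_\nu$ is the sum of $\pi^{-2} z_k A^{(k)}$ over the distinct values $z_k$ occurring in $J_\nu$, so it depends only on whether $\nu$ is an integer. By Taylor's formula,
$$
\cos\rho_j t = \bigl(1 - \tfrac12\de_j^2 t^2\bigr)\cos\nu t - \de_j t\sin\nu t + r_j(t),
$$
where $r_j(0) = 0$ and $r_j' = O(\nu^{-2})$ on $[-2\pi,2\pi]$. Consequently,
$$
\vv_\nu(t) = \Theta_\nu\,\frac{t\sin\nu t}{\nu} + \frac{\varkappa_\nu}{\nu}(1 - \cos\nu t) + \frac{\varkappa_\nu}{\nu}\,t\sin\nu t + \frac{\varkappa_\nu}{\nu}\,t^2\cos\nu t - \sum_{j \in J_\nu} b_j r_j(t).
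$$
The functions $e^{\pm i\nu t}$ are orthogonal on $(-2\pi,2\pi)$, so all the terms except the first give series convergent in $W_2^1$. The first terms, summed over all $\nu$, converge in $L_2$ to a polynomial in $|t|$ vanishing at zero, because
$$
\sum_{n=1}^\iy \frac{\sin(n-\frac12)t}{n-\frac12} = \frac\pi2, \qquad \sum_{n=1}^\iy \frac{\sin nt}{n} = \frac{\pi - t}{2}, \qquad 0 < t < 2\pi.
$$
This proves the first assertion. For large $N$,
$$
\sum_{\nu \le N}\bigl(\vv_\nu(x+t) - \vv_\nu(x-t)\bigr) = \sum_{\nu \le N}\sum_{j \in J_\nu}\bigl(e_j(x)e_j(t)^\dagger - e_j^0(x)e_j^0(t)^\dagger\bigr).
$$
The left-hand side tends to $F$ in $L_2((0,\pi)^2)$. The operators with the kernels on the right tend strongly to $EE^* - \Id$.
\end{proof}

\section{Gelfand-Levitan Equation Solvability}

In this section we construct the potential from the equation
\begin{equation} \label{GL}
K(x,t) + F(x,t) + \int_0^x K(x,r)F(r,t)\,dr = 0, \quad 0 \le t \le x \le \pi.
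\end{equation}
By Lemmas~\ref{lem:basis} and~\ref{lem:phi}, the next lemma applies to the function \eqref{defphi}.

\begin{lem} \label{lem:GL}
Let $\vv \in W_2^1(-2\pi,2\pi)$ be even and Hermitian, let $F(x,t) = \vv(x+t) - \vv(x-t)$, and suppose that $\Id + F \ge c\,\Id$ with $c > 0$. Then \eqref{GL} has a unique solution $K$. It is continuous for $0 \le t \le x \le \pi$, and $Q(x) := 2\frac{d}{dx}K(x,x)$ is a Hermitian matrix function with entries in $L_2(0,\pi)$. Put $(Uy)(x) := y(x) + \int_0^x K(x,t)y(t)\,dt$. Then $U(s(\cdot,\la)I)$ is the solution $S(\cdot,\la)$ for the potential $Q$, and
\begin{equation} \label{fact}
U(\Id + F)U^* = \Id.
\end{equation}
\end{lem}

\begin{proof}
{\it Step 1: solvability.} The compression of $\Id + F$ to $L_2((0,x);\mathbb C^m)$ is also bounded below by $c$. Therefore the equation
\begin{equation} \label{eqZ}
Z(t) + \int_0^x Z(r)F(r,t)\,dr = R(t), \quad 0 \le t \le x,
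\end{equation}
has a unique solution for every $R \in L_2$, and $\|Z\|_{L_2} \le C\|R\|_{L_2}$ with $C$ depending only on $c$ and $m$. In particular, $K$ exists and is unique. Since $F(x,0) = F(0,t) = 0$, we have $K(x,0) = 0$.

{\it Step 2: smooth $\vv$.} The function $k(x,u) := K(x,xu)$ satisfies
$$
k(x,u) + F(x,xu) + x\int_0^1 k(x,r)F(xr,xu)\,dr = 0, \quad 0 \le u \le 1.
$$
The operator of this equation is invertible in $C[0,1]$ by Step~1 and the Fredholm alternative, and it depends smoothly on $x \in [0,\pi]$. Hence so does $k(x,\cdot)$, and $K(x,t) = -F(x,t) - x\int_0^1 k(x,r)F(xr,t)\,dr$ is smooth.

Write $\Box := \partial_x^2 - \partial_t^2$. If $y$ is smooth and $y(0) = 0$, then differentiating $Uy$ twice and integrating by parts twice in $U(y'')$ gives
\begin{equation} \label{comm}
(Uy)''(x) - (Uy'')(x) = Q(x)y(x) + \int_0^x \Box K(x,r)\,y(r)\,dr.
\end{equation}
Equation \eqref{GL} says that $K(x,t) + (UF(\cdot,t))(x) = 0$. Apply $\Box$ to it, and use $\Box F = 0$ and \eqref{comm} with $y = F(\cdot,t)$:
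$$
\Box K(x,t) + Q(x)F(x,t) + \int_0^x \Box K(x,r)F(r,t)\,dr = 0.
$$
Subtracting \eqref{GL} multiplied by $Q(x)$ on the left, we see that $\Box K - QK$ solves \eqref{eqZ} with $R = 0$. So $\Box K = QK$, and \eqref{comm} becomes $(Uy)'' - Uy'' = QUy$. For $y = s(\cdot,\la)I$ this is equation \eqref{eqv} for $Uy$. Clearly $(Uy)(0) = 0$ and $(Uy)'(0) = I$, so $Uy = S(\cdot,\la)$.

{\it Step 3: general $\vv$.} The Fourier partial sums $\vv^N$ of $\vv$ on $(-2\pi,2\pi)$ are even and Hermitian. They converge to $\vv$ in $W_2^1$, since $\vv(-2\pi) = \vv(2\pi)$. Thus $F^N \to F$ uniformly, and $\Id + F^N \ge \frac c2\Id$ for large $N$. Also, $F^N_x(x,\cdot)$ and $F^N_t(\cdot,x)$ are bounded and converge in $L_2(0,\pi)$, uniformly in $x$.

By Step~1, $K^N(x,\cdot) \to K(x,\cdot)$ in $L_2(0,x)$ uniformly in $x$. Then \eqref{GL} shows that $K^N \to K$ uniformly, so $K$ is continuous. Differentiating \eqref{GL} in $x$, we find that $K^N_x(x,\cdot)$ solves \eqref{eqZ} with the kernel $F^N$ and
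$$
R = -F^N_x(x,\cdot) - K^N(x,x)F^N(x,\cdot).
$$
Hence $K^N_x(x,\cdot)$ also converges in $L_2(0,x)$ uniformly in $x$. Differentiating \eqref{GL} along the diagonal $t = x$ gives
\begin{align*}
\tfrac12 Q^N(x) = {} & -2(\vv^N)'(2x) - K^N(x,x)F^N(x,x) \\
& - \int_0^x \bigl(K^N_x(x,r)F^N(r,x) + K^N(x,r)F^N_t(r,x)\bigr)\,dr.
\end{align*}
The first term on the right converges in $L_2$, and the others converge uniformly. So $Q^N$ has a limit $Q$ in $L_2$, and $K(x,x) = \frac12\int_0^x Q(t)\,dt$. By Step~2, $U^N(s(\cdot,\la)I)$ satisfies \eqref{volt} with $Q^N$. Passing to the limit, we get $U(s(\cdot,\la)I) = S(\cdot,\la)$.

{\it Step 4: symmetry.} Put $t = x$ in \eqref{GL}, and substitute for $F(r,x) = F^\dagger(x,r)$ its expression from \eqref{GL}:
$$
K(x,x) = -F(x,x) + \int_0^x K(x,r)K^\dagger(x,r)\,dr + \int_0^x\!\!\int_0^x K(x,r)F(r,t)K^\dagger(x,t)\,dt\,dr.
$$
The right-hand side is Hermitian, hence so is $Q$. Finally, \eqref{GL} means that the kernel of $U(\Id + F) - \Id$ vanishes for $t < x$. The kernel of $U^* - \Id$ has the same property, and therefore so does the kernel of $U(\Id + F)U^* - \Id$. This last operator is self-adjoint, so it is zero.
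\end{proof}

\section{Proof of Sufficiency}

Here we find the boundary condition and complete the proof of Theorem~\ref{thm:gen}. Let $Q$ and $U$ be given by Lemma~\ref{lem:GL} for the function \eqref{defphi}. The operator $UE$ is invertible, and $(UE)(UE)^* = \Id$ by \eqref{defF} and \eqref{fact}. So $UE$ is unitary, and the functions
$$
Y_j := UEe_j^0 = S(\cdot,\la_j)v_j
$$
form an orthonormal basis of $\mathcal H$. They satisfy $\ell Y_j = \la_j Y_j$, $Y_j(0) = 0$ and $Y_j'(0) = v_j$.

\begin{lem} \label{lem:bc}
There is a Hermitian matrix $H = THT$ such that $V(Y_j) = 0$ for all $j$.
\end{lem}

\begin{proof}
Let $\Lambda \subset \mathbb C^m \times \mathbb C^m$ be the linear span of the pairs $(Y_j(\pi), Y_j'(\pi))$, and let $\Lambda_1$ be its projection on the first factor. Both spaces are finite-dimensional, hence closed. Since $(\la_j - \la_{j'})(Y_j,Y_{j'}) = 0$ for all $j$ and $j'$, identity \eqref{lagr} gives
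\begin{equation} \label{iso}
a_1^\dagger b_2 = b_1^\dagger a_2 \quad \text{for all } (a_1,b_1), (a_2,b_2) \in \Lambda.
\end{equation}
By \eqref{asS}, \eqref{asla} and \eqref{asv},
$$
\sqrt{\pi/2}\;Y_j(\pi) = w_j\sin\nu\pi + o(1), \qquad \sqrt{\pi/2}\;Y_j'(\pi) = \nu\,(w_j\cos\nu\pi + o(1)).
$$
Let $b \in \Ran T^\perp$ and $a \in \Ran T$. As $\nu \to \iy$ through integers and through non-integers, respectively,
$$
\sqrt{\frac\pi2}\,\frac{\cos\nu\pi}{\nu}\sum_{j \in J_\nu}(w_j^\dagger b)\,\bigl(Y_j(\pi),Y_j'(\pi)\bigr) \to (0,b), \qquad
\sqrt{\frac\pi2}\,\sin\nu\pi\sum_{j \in J_\nu}(w_j^\dagger a)\,Y_j(\pi) \to a.
$$
The first limit shows that $\{0\}\times\Ran T^\perp \subset \Lambda$, so \eqref{iso} yields $\Lambda_1 \subset \Ran T$. The second limit shows that $\Lambda_1 = \Ran T$.

If $(0,b) \in \Lambda$, then $b \perp \Lambda_1$ by \eqref{iso}, that is, $Tb = 0$. Therefore the rule $Ha := Tb$ for $(a,b) \in \Lambda$ defines a linear operator in $\Ran T$. It is Hermitian by \eqref{iso}. Extend it by zero to $\Ran T^\perp$. Then $T(b - Ha) - T^\perp a = 0$ for all $(a,b) \in \Lambda$.
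\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
By Lemma~\ref{lem:bc}, $\{Y_j\}$ is an orthonormal basis of eigenfunctions of $L := L(Q,T,H)$. So the eigenvalues of $L$, counted with multiplicity, are exactly the numbers $\la_j$. By Lemma~\ref{lem:weights} and the choice of $v_j$, the weight matrices of $L$ are $\al_j$.

Suppose that a problem $L_1$ has the same spectral data. Let $U_1 \in \mathfrak G$ be its operator from Lemma~\ref{lem:transf}. By Lemma~\ref{lem:weights}, the eigenfunction expansion for $L_1$ reads $U_1EE^*U_1^* = \Id$, because $EE^* = \sum_j e_j\,(e_j,\cdot)$ depends on the vectors $v_j$ only through the sums \eqref{alv}. Hence $W := U_1U^{-1} \in \mathfrak G$ satisfies $W^* = W^{-1}$. The kernel of $W^* - \Id$ vanishes for $t < x$, and that of $W^{-1} - \Id$ vanishes for $t > x$. So $W = \Id$ and $U_1 = U$.

It follows that $L$ and $L_1$ have the same eigenspaces $S(\cdot,\la_j)\Ran\al_j$, so they define the same self-adjoint operator. Its action on $C_0^\iy$ determines $Q$. Its domain determines the subspace $\{(a,b) \colon T^\perp a = 0,\ Tb = Ha\}$ of boundary values at $\pi$, and hence $T$ and $H$.
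\end{proof}

\section{The Graph Case}

It remains to prove Theorem~\ref{thm:graph}. We keep the problem $L$ constructed above, together with $S$, $U$ and $Y_j$, and show that $S(x,\cdot)$ is the only solution of the main equation. In the first two lemmas, $\tilde L = L(\tilde Q,T,\tilde H)$ is any problem with the projector $T$. We begin with a rough form of the known asymptotics \cite{B-sp, B-as} of its spectral data.

\begin{lem} \label{lem:model}
All but finitely many eigenvalues of $\tilde L$ have the form $\rho^2$ with $\rho = \nu + O(\nu^{-1})$ for some $\nu$, and $\sum_{\la \in G_\nu}\tilde\al(\la) = \frac{2\nu^2}{\pi}P_\nu + O(\nu)$.
\end{lem}

\begin{proof}
Let $\tilde C$ be the matrix solution with $\tilde C(0,\la) = I$, $\tilde C'(0,\la) = 0$. For $|\tau| \le 1$ we have \eqref{asS} and the analogous estimates $\tilde C = \cos\rho x\,I + O(\rho^{-1})$, $\tilde C' = -\rho\sin\rho x\,I + O(1)$. Hence
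\begin{align*}
(T - \rho T^\perp)\tilde V(\tilde S) &= T\cos\rho\pi + T^\perp\sin\rho\pi + O(\rho^{-1}), \\
(T - \rho T^\perp)\tilde V(\tilde C) &= \rho\,(T^\perp\cos\rho\pi - T\sin\rho\pi) + O(1).
\end{align*}
At an eigenvalue $\tilde V(\tilde S)$ is singular, which gives the first assertion. On the circles $|\rho - \nu| = \frac14$,
$$
\tilde M(\rho^2) = -\tilde V(\tilde S)^{-1}\tilde V(\tilde C) = \rho\,(T\tan\rho\pi - T^\perp\cot\rho\pi) + O(1).
$$
Integrating $-\frac{1}{2\pi i}\tilde M(\rho^2)\,2\rho\,d\rho$ over these circles gives the second one.
\end{proof}

\begin{lem} \label{lem:main}
For every $x \in [0,\pi]$, the function $f(\la) = S(x,\la)$ is the unique solution of \eqref{main} in $B$.
\end{lem}

\begin{proof}
Let $\tilde U$ be the operator of Lemma~\ref{lem:transf} for $\tilde L$. We first show that for every $f \in B$ the series
$$
g_f(t) := \sum_\nu\sum_{\la \in G_\nu}\tilde S(t,\la)\sigma(\la)f^\dagger(\la)
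$$
converges in $L_2$. As $\tilde U$ is bounded, we may replace $\tilde S$ by $s$. By \eqref{asla}, \eqref{asal} and Lemma~\ref{lem:model}, we have $\rho - \nu = O(\nu^{-1})$ on $G_\nu$ and $\sum_{G_\nu}\sigma = O(\nu)$. Since $\al, \tilde\al \ge 0$, the sums $\sum_{G_\nu}\|\al\|$ and $\sum_{G_\nu}\|\tilde\al\|$ are $O(\nu^2)$. Together with \eqref{defB}, this gives
$$
\sum_{\la \in G_\nu}\sigma(\la)f^\dagger(\la) = O(1), \qquad \sum_{\la \in G_\nu}\|\sigma(\la)f^\dagger(\la)\| = O(\nu).
$$
Since $s(t,\rho^2) = \nu^{-1}\bigl(\sin\nu t + (\rho-\nu)t\cos\nu t\bigr) + O(\nu^{-3})$ on $G_\nu$, the $\nu$-th term of the series is $a_\nu\sin\nu t + b_\nu t\cos\nu t + O(\nu^{-2})$ with constant matrices $a_\nu, b_\nu = O(\nu^{-1})$. This proves convergence. Equation \eqref{main} now takes the form
\begin{equation} \label{main2}
\tilde S(x,\mu) = f(\mu) + \int_0^x g_f^\dagger(t)\tilde S(t,\mu)\,dt, \quad \mu \in G.
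\end{equation}
Below we write $\hat y(\la) := \int_0^\pi\tilde S^\dagger(t,\la)y(t)\,dt$.

{\it Uniqueness.} Let $f \in B$ solve the homogeneous equation. Put $g := g_f$ on $(0,x)$ and $g := 0$ on $(x,\pi)$. Then $f^\dagger = -\hat g$ on $G$, and Parseval's identity for $\tilde L$ gives
$$
\int_0^\pi g^\dagger g\,dt = \int_0^\pi g^\dagger g_f\,dt = \sum_{\la \in G}\hat g^\dagger(\tilde\al - \al)\hat g = \int_0^\pi g^\dagger g\,dt - \sum_{\la \in G}\hat g^\dagger\al\,\hat g .
$$
So $v_j^\dagger\hat g(\la_j) = 0$ for all $j$. This means that the columns of $g$ are orthogonal to the complete system $\{\tilde Ue_j\}$. Hence $g = 0$ and $f = 0$.

{\it Existence.} The function $f = S(x,\cdot)$ belongs to $B$, because $S = U(sI)$ and both $s$ and $\partial_\rho s$ are $O(\rho^{-1})$ for real $\rho$. The operator $W := U\tilde U^{-1} = \Id + N \in \mathfrak G$ maps $\tilde S(\cdot,\mu)$ to $S(\cdot,\mu)$. So \eqref{main2} will follow once we show that $g_f^\dagger = -N(x,\cdot)$ on $(0,x)$.

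Take $y \in C_0^\iy((0,x);\mathbb C^m)$. By \eqref{lagr}, $\hat y(\la) = \la^{-1}\int_0^\pi\tilde S^\dagger\,\tilde\ell y\,dt = O(\rho^{-3})$. Therefore the series
$$
\Sigma(\xi) := \sum_{\la \in G}S(\xi,\la)\al(\la)\hat y(\la), \qquad \tilde\Sigma(\xi) := \sum_{\la \in G}S(\xi,\la)\tilde\al(\la)\hat y(\la)
$$
converge absolutely and uniformly on $[0,\pi]$ to continuous functions. Applying $W$ to the expansion of $y$ in the eigenfunctions of $\tilde L$, we get $\tilde\Sigma = Wy$. In particular, $\tilde\Sigma(x) = \int_0^x N(x,t)y(t)\,dt$. Next,
$$
\Sigma = \sum_j Y_j\,(W^{-1}Y_j,y) = (W^{-1})^*y.
$$
This function vanishes to the right of the support of $y$, so $\Sigma(x) = 0$. Thus
$$
\int_0^x g_f^\dagger(t)y(t)\,dt = \Sigma(x) - \tilde\Sigma(x) = -\int_0^x N(x,t)y(t)\,dt
$$
for all such $y$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
By Lemma~\ref{lem:main}, the main equation has the unique solution $\psi(x) = S(x,\cdot)$. We show that each of (a), (b) and (c) is equivalent to $Q$ being diagonal.

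If $Q$ is diagonal, then so is $S$, and (a) holds. Conversely, assume (a) and fix $\la \in G$. Then $S$ and $QS = S'' + \la S$ are diagonal, so $Q_{lk}S_{kk} = 0$ for $l \ne k$. The function $S_{kk}$ is a nontrivial solution of $-y'' + Q_{kk}y = \la y$, so it has finitely many zeros. Hence $Q_{lk} = 0$ almost everywhere.

If $\vv$ is diagonal, the off-diagonal part of $K(x,\cdot)$ solves \eqref{eqZ} with $R = 0$. So $K$ and $Q$ are diagonal. Conversely, if $Q$ is diagonal, then $S$ is diagonal, and so is $K$ by the uniqueness of the sine transform. By \eqref{fact}, $F = U^{-1}(U^{-1})^* - \Id$ has a diagonal kernel, and $\vv(2x) = F(x,x)$ is diagonal.

Since $\rank T = 1$, we have $H = hT$ with real $h$. So $L$ is a problem on the graph exactly when $Q$ is diagonal, and then the $q_k = Q_{kk}$ are real. The uniqueness part of Theorem~\ref{thm:gen} now gives the equivalence with (c) and the uniqueness of the $q_k$.

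Finally, we compute $h$. Put $\Omega := \frac12\int_0^\pi Q(t)\,dt$. Inserting \eqref{asS} into \eqref{volt} and its derivative, and using the Riemann-Lebesgue lemma, we get as $\rho \to +\iy$
$$
S(\pi,\la) = \frac{\sin\rho\pi}{\rho}I - \frac{\cos\rho\pi}{\rho^2}\Omega + o(\rho^{-2}), \qquad
S'(\pi,\la) = \cos\rho\pi\,I + \frac{\sin\rho\pi}{\rho}\Omega + o(\rho^{-1}).
$$
Substitute these formulas, \eqref{asla} and \eqref{asv} into the two equalities $T(Y_j'(\pi) - HY_j(\pi)) = 0$ and $T^\perp Y_j(\pi) = 0$, for $k = 1$ and $k \ge 2$ respectively. As $n \to \iy$, this gives
$$
T(\Omega - H - z_1I)w_{n1} \to 0, \qquad T^\perp(\Omega - z_kI)w_{nk} \to 0, \quad k = \overline{2,m}.
$$
Multiply by $w_j^\dagger$ and sum over $j \in J_\nu$. For diagonal $\Omega$ we obtain
$$
z_1 = \tr(T\Omega) - h = \frac1m\tr\Omega - h, \qquad \sum_{k=2}^m z_k = \tr(T^\perp\Omega) = \frac{m-1}{m}\tr\Omega.
$$
By Vieta's formula, $\sum_{k=2}^m z_k = \frac{m-1}{m}\sum_{k=1}^m\om_k$. Hence $\tr\Omega = \sum_{k=1}^m\om_k$ and $h = \tilde h$.
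\end{proof}

\end{document}
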